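\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ve}{\varepsilon}

\title{Optimal therapy and the largest curable tumor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Whether a tumor is cured or recurs through drug resistance depends on how the available drugs are scheduled. We study this question for a multitype branching process started from $x$ sensitive cells, with finitely many genotypes and regimens, and with mutation rates that are negative powers of $x$. Treatment may react to the entire history of the tumor and may last forever. We show that for almost all growth rates the optimal probability of cure has a sharp threshold, given by a deterministic variational problem, and that schedules fixed in advance reach this threshold. We then analyze the variational problem in two settings. (i) For two non-cross-resistant drugs given one at a time, which is the problem of Goldie and Coldman, the optimum is attained either by rapid alternation or by a single switch at the turnaround time of the tumor, according to an explicit criterion. (ii) For $k$ resistance mutations with additive effects and arbitrary regimens, the logarithm of the largest curable tumor size is the value of a linear program in $k$ variables, up to the cost of $O(\log k)$ mutations. The order $\log k$ cannot be improved.
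\end{abstract}

\section{Introduction}

A tumor under treatment is cured if its cells are destroyed before they found a lineage that the treatment cannot control. Otherwise it shrinks for a while and then recurs. With one drug at a fixed dose, the mathematical task is to describe the recurrence. With several drugs, which often cannot be given together at full dose, there is also a decision to make. The drugs can be alternated, combined at reduced doses or used in succession, and each change can be made on a fixed date or in response to measurements. One would like to know how large a tumor can be cured, and by which strategy.

These questions go back to Goldie and Coldman, who argued with Gudauskas that two equivalent non-cross-resistant drugs should be alternated \cite{GC,GCG}. Day examined unequal drugs numerically and proposed the ``worst drug rule'' \cite{Day}. Katouli and Komarova studied cyclic schedules, found a condition on the potencies under which cycling works well, and recommended starting with the stronger drug \cite{KK}; see also \cite{CKL}. Simultaneous combinations were analyzed in \cite{KW,Bo}. More recently Gatenby, Zhang and Brown proposed striking with a second drug while the tumor is still in remission \cite{GZB}. Patil, Ahmed, Viossat and Noble used approximations from evolutionary rescue theory and simulations to show that the best time for a single switch is close to the minimum of the tumor size \cite{PAVN}. These works optimize over particular classes of schedules. Deterministic control theory allows all schedules, but it works with the mean population, which never reaches zero (see \cite{Col} and the review \cite{CP}). To our knowledge the largest tumor curable by an arbitrary adaptive strategy has not been determined before, even for two drugs.

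On the probabilistic side, Foo and Leder described recurrence under one drug when the initial population is large and the mutation rate is a negative power of it \cite{FL}. They identified the turnaround time, at which the tumor stops shrinking, and pointed to the timing of a change of therapy as a reason to study it. In the same mutation regime, logarithms of population sizes are known to follow piecewise linear paths in many models \cite{DM,CMT,CKS}, including models with periodic environments \cite{EK}. Finer asymptotics on general mutation graphs were obtained in \cite{BL}. In all of this work the environment is prescribed.

Here the environment is chosen by a controller who sees everything. Our first result, Theorem~\ref{thm:main}, holds for any finite mutation graph and any finite set of regimens. It identifies a constant $\Theta$ such that, for almost all growth rates, the optimal probability of curing $x$ cells tends to one if $\Theta>1$ and equals $\exp(-x^{1-\Theta+o(1)})$ if $\Theta<1$. Schedules fixed in advance achieve both statements. Thus even perfect monitoring does not move the threshold.

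We then compute $\Theta$. Suppose that under drug $i$ sensitive cells decline at rate $r_i$ and resistant cells grow at rate $\lambda_i$. Suppose also that resistance to it arises at a small rate $\ve_i$, and put $p_i=r_i/(\lambda_i+r_i)$. For two drugs given one at a time we find that the largest curable tumor has size, to leading order in the logarithm,
\begin{equation}\label{eq:intro}
\frac1{\ve_1\ve_2}\quad\text{if } r_1r_2>\lambda_1\lambda_2,
\qquad
\max\Big\{\frac1{\ve_1^{p_1}\ve_2},\ \frac1{\ve_1\ve_2^{p_2}}\Big\}\quad\text{if } r_1r_2<\lambda_1\lambda_2 .
\end{equation}
In the first case rapid alternation is optimal. In the second case no strategy improves on one switch, made at the turnaround time of Foo and Leder. Both cases extend to any number of drugs (Theorem~\ref{thm:single}). Finally, we treat arbitrary combinations and doses when $k$ mutations have additive effects. There are then $2^k$ genotypes, but $\Theta$ is determined by a linear program in $k$ variables, up to an error whose worst-case order is exactly $\log k$ (Theorem~\ref{thm:lp} and Proposition~\ref{prop:sharp}). The analysis of this error uses ideas from discrepancy theory.

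Section~\ref{sec:model} sets up the model and recalls the one-drug result. Section~\ref{sec:threshold} establishes the threshold, and Section~\ref{sec:opt} computes it. Section~\ref{sec:ex} gives a numerical illustration and Section~\ref{sec:sum} a summary. The longer proofs are collected in Section~\ref{sec:proofs}.

Asymptotic statements refer to $x\to\infty$ with all other parameters fixed. Constants never depend on $x$ or on the strategy. We write $[k]=\{1,\dots,k\}$ and $y^+=\max(y,0)$.

\section{Model and previous work}\label{sec:model}

Let $V$ be a finite set of cell types with a distinguished type $0$, and let $E$ be a set of directed edges between distinct types. Let $A$ be a finite set of regimens. A regimen can be a single drug, a combination at specified doses, or no treatment. Under regimen $a$, a cell of type $i$ divides at rate $b_i(a)$ and dies at rate $d_i(a)$. For each $(i,j)\in E$ it also produces a cell of type $j$ at rate
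\[
\mu_{ij}(a)\,x^{-\alpha_{ij}},\qquad \mu_{ij}(a)>0,\quad \alpha_{ij}>0 .
\]
The net growth rate is $\lambda_i(a)=b_i(a)-d_i(a)$. We assume that $\lambda_0(a)<0$ for at least one regimen. Let $Z_i(t)$ be the number of type $i$ cells at time $t$, and let $|Z(t)|$ be the total. Initially there are $x$ cells, all of type $0$.

A \emph{strategy} is an $A$-valued process $a(t)$, predictable for a filtration $(\mathcal F_t)$ with respect to which $Z$ is adapted and has the jump intensities above, with $a=a(t)$. The strategy may depend on $x$, on all the parameters, on the full past of the population and on independent randomization. There is no limit on its duration or on its number of switches. The object of study is
\[
P_x=\sup_{\text{strategies}}\Prob\big(|Z(t)|=0\text{ for some }t\big).
\]

The model of \cite{FL} has one regimen and two types, with growth rates $-r<0$ and $\lambda_1>0$ and a mutation exponent $\alpha\in(0,1)$. It is shown there (Section 4.2) that to leading order the turnaround time is
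\begin{equation}\label{eq:FL}
\frac{\alpha}{\lambda_1+r}\,\log x .
\end{equation}
At this time the tumor has about $x^{1-p\alpha}$ cells, where $p=r/(\lambda_1+r)$. We use \eqref{eq:FL} only to interpret our results.

\section{The threshold for cure}\label{sec:threshold}

We use $t$ for real time and $s=t/\log x$ for scaled time. A \emph{schedule} is a measurable map $u$ from $[0,\infty)$ to the probability vectors on $A$. We put $\lambda_i(u(s))=\sum_a u_a(s)\lambda_i(a)$, so that a mixture stands for rapid alternation. A schedule is \emph{finite} if it uses one regimen at a time and switches finitely often. To \emph{apply} a finite schedule is to give $u(t/\log x)$ at time $t$. Conversely, every strategy has a random \emph{realized schedule}, which uses $a(s\log x)$ at scaled time $s$.

A \emph{lineage} $\gamma$ consists of a walk $0=i_0,i_1,\dots,i_m$ along $E$ and jump times $0\le s_1\le\dots\le s_m$. We write $\gamma(s)$ for its type at time $s$. Its \emph{loss} under the schedule $u$ is
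\begin{equation}\label{eq:loss}
L(s)=\sum_{l:\,s_l\le s}\alpha_{i_{l-1}i_l}-\int_0^s\lambda_{\gamma(s')}(u(s'))\,ds' .
\end{equation}
Informally, about $x^{1-L(s)}$ cells have this ancestry at time $s\log x$, provided that this number has never fallen below one. A cure should therefore require every lineage to reach loss $1$ at some time, which may differ from one lineage to another. Accordingly we define the \emph{depth} of a schedule, and the optimal depth, by
\begin{equation}\label{eq:depth}
\Theta(u,T)=\inf_\gamma\ \max_{0\le s\le T}L(s),\qquad \Theta=\sup_{u,\,T<\infty}\Theta(u,T).
\end{equation}
Using a regimen with $\lambda_0(a)<0$ shows that $\Theta\in(0,\infty]$.

Let $\Theta^\delta(u,T)$ and $\Theta^\delta$ be the same quantities when every growth rate is lowered by $\delta$, that is, when $L(s)$ is replaced by $L(s)+\delta s$. Put
\[
\Theta^+=\lim_{\delta\downarrow0}\Theta^\delta\ \ge\ \Theta .
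\]
The function $\delta\mapsto\Theta^\delta$ is monotone on $\mathbb R$. Hence on each line of growth rates obtained by a common shift, $\Theta^+=\Theta$ at all but countably many points. In particular equality holds for almost all growth rates. Some exception is unavoidable. In the model of \cite{FL} with a critical resistant type we have $\Theta=\alpha$ and $\Theta^+=\infty$, and the tumor dies out almost surely.

The first lemma says that depth can be converted into cure.

\begin{lemma}\label{lem:fixed}
Suppose that $\Theta(u,T)>\theta>0$. There is a finite schedule, not depending on $x$, under which the descendants of one type $0$ cell survive to time $T\log x$ with probability at most $x^{-\theta}$, for all large $x$. If $u$ is finite, then $u$ itself has this property.
\end{lemma}

The converse has to hold for all strategies and on an infinite time interval. It rests on two estimates that are uniform in the strategy.

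\begin{lemma}\label{lem:step}
For each $\eta\in(0,1]$ there is $c\in(0,1]$ such that the following hold for every strategy, $x\ge1$ and $n\ge0$.
\begin{enumerate}
\item[(i)] For $i\in V$, with conditional probability at least $1-e^{-cZ_i(n)}$ given $\mathcal F_n$,
\[
Z_i(t)\ge Z_i(n)\exp\Big(\int_n^t\lambda_i(a(t'))\,dt'-\eta\Big)\quad\text{for all }t\in[n,n+1].
\]
\item[(ii)] For $(i,j)\in E$ and $y=x^{-\alpha_{ij}}Z_i(n)$, we have $\Prob(Z_j(n+1)<cy\mid\mathcal F_n)\le2e^{-cy}$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:step} yields a single event of high probability on which all sufficiently large clones behave as expected. On this event we are free to choose a lineage with hindsight, after the schedule has been revealed. This gives the next result.

\begin{lemma}\label{lem:adaptive}
Let $\delta\in(0,1]$ and $0<\theta_0<\theta<1$. Let $\mathcal U$ be a set of schedules such that $\Theta^\delta(u,T)<\theta_0$ for all $u\in\mathcal U$ and all $T$. Then for all large $x$, and every strategy whose realized schedule lies in $\mathcal U$ almost surely,
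\[
\Prob\big(|Z(n)|\ge x^{1-\theta}e^{\delta n/4}\text{ for all integers }n\ge0\big)\ge1-\exp(-x^{1-\theta}).
\]
\end{lemma}

The three lemmas are proved in Section~\ref{sec:proofs}. They combine as follows.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item[(i)] If $0<\theta<\Theta$, there is a finite schedule, not depending on $x$, which cures the tumor with probability at least $(1-x^{-\theta})^x$ for all large $x$.
\item[(ii)] If $\Theta^+<\theta<1$, then $P_x\le\exp(-x^{1-\theta})$ for all large $x$.
\end{enumerate}
In particular $P_x\to1$ if $\Theta>1$, and
\[
P_x=\exp\big(-x^{1-\Theta+o(1)}\big)\qquad\text{if }\Theta=\Theta^+<1 .
\]
Both conclusions remain true if $P_x$ is replaced by the supremum over finite schedules.
\end{theorem}

\begin{proof}
Under a fixed schedule the $x$ initial cells found independent families, so (i) follows from Lemma~\ref{lem:fixed}. For (ii), choose $\delta$ and $\theta_0$ with $\Theta^\delta<\theta_0<\theta$, and apply Lemma~\ref{lem:adaptive} to the set of all schedules. The last statements follow by taking $\theta\in(1,\Theta)$ in the first case, and by letting $\theta$ tend to $\Theta$ from each side in the second.
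\end{proof}

Multiplying all mutation exponents by a constant multiplies $\Theta$ and $\Theta^+$ by that constant, as one sees by rescaling time. The theorem can therefore be read as follows: if the mutation rates are of order $\ve^{\alpha_{ij}}$ and $\Theta=\Theta^+<\infty$, then the largest curable tumor has $\ve^{-\Theta+o(1)}$ cells as $\ve\to0$.

The threshold is also unaffected by a natural amount of preexisting resistance. Let $c_i$ be the least total exponent of a walk from $0$ to $i$, and suppose that there are additional initial cells with $\EE Z_i(0)\le x^{1-c_i+o(1)}$. Then part (ii) still holds, and a finite schedule still cures with probability tending to one if $\Theta>1$. See the end of Section~\ref{sec:pf1}.

\section{Optimal schedules}\label{sec:opt}

We now suppose that there are $k$ resistance mutations with additive effects. The types are the subsets $S\subseteq[k]$, and the initial type is the empty set. For $i\notin S$ the edge from $S$ to $S\cup\{i\}$ has exponent $\alpha_i$. The growth rates are
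\begin{equation}\label{eq:additive}
\lambda_S(a)=-r(a)+\sum_{i\in S}\kappa_i(a),\qquad \kappa_i(a)\ge0,\qquad \lambda_{[k]}(a)>0 .
\end{equation}
Thus $\kappa_i(a)$ is the protection that mutation $i$ gives against regimen $a$. It may be partial, and one mutation may protect against several drugs. Dose response curves and toxicity limits are arbitrary, since they enter only through the list of regimens and their rates.

Given a schedule, define the \emph{exposure} $U_i(s)=\int_0^s\sum_au_a(s')\kappa_i(a)\,ds'$. A lineage is described by the times $\tau_i\in[0,\infty]$ at which it acquires the mutations. Call $q\in[0,1]^k$ a \emph{cover} if
\[
\sum_iq_i\kappa_i(a)\ge r(a)\qquad\text{for every }a\in A .
\]
A cover is a fractional genotype that no regimen can shrink. For any cover, \eqref{eq:loss} gives
\begin{equation}\label{eq:ell}
L(s)\le\ell_q(s):=\sum_{i=1}^k\Big[q_iU_i(s)+1_{\{\tau_i\le s\}}\big(\alpha_i-U_i(s)+U_i(\tau_i)\big)\Big].
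\end{equation}
If each mutation $i$ is acquired at time $0$ with probability $q_i$, and never otherwise, then $\ell_q(s)$ has mean $\sum_iq_i\alpha_i$ at every time. The difficulty is to find one lineage that does nearly as well at all times simultaneously. The next two lemmas do this. In both, $q\in[0,1]^k$, $T<\infty$, and the $U_i$ are arbitrary continuous nondecreasing functions with $U_i(0)=0$.

\begin{lemma}\label{lem:replace}
Suppose that $\sum_iq_i\le1$ and $\theta>\sum_iq_i\alpha_i+\max_i(1-q_i)\alpha_i$. Then the $\tau_i$ can be chosen so that $\ell_q\le\theta$ on $[0,T]$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $\bar\alpha=\max_i\alpha_i$. The $\tau_i$ can be chosen so that
$\ell_q\le\sum_iq_i\alpha_i+20\,\bar\alpha\log_2(2k)$ on $[0,T]$.
\end{lemma}

Both proofs are given in Section~\ref{sec:proofs}.

\subsection{Drugs given one at a time: the Goldie--Coldman problem}\label{sec:single}

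Let $A=[k]$. Under drug $i$, cells that carry mutation $i$ grow at rate $\lambda_i>0$, and all other cells decline at rate $r_i>0$. This is the case of \eqref{eq:additive} with $r(i)=r_i$, $\kappa_i(i)=\lambda_i+r_i$ and $\kappa_j(i)=0$ for $j\ne i$. The vector with entries $p_i=r_i/(\lambda_i+r_i)$ is a cover, and $L=\ell_p$. Put
\[
\Sigma=\sum_{i=1}^kp_i\alpha_i+\max_i\,(1-p_i)\alpha_i .
\]

A schedule is \emph{sequential} if each drug is used during at most one interval of time, called its course. A strategy is sequential if its realized schedule is; the order and the switching times may still depend on observations. A \emph{turnaround schedule} uses all the drugs sequentially and ends with a drug that maximizes $(1-p_i)\alpha_i$. Every other drug $i$ is given until $U_i=\alpha_i$, that is, for real time
\[
\frac{\alpha_i}{\lambda_i+r_i}\,\log x .
\]
This is the turnaround time \eqref{eq:FL} of that drug.

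\begin{theorem}\label{thm:single}
\begin{enumerate}
\item[(i)] The largest depth of a sequential schedule is $\Sigma$, and only turnaround schedules attain it. If $\Sigma>1$, they cure with probability tending to one. If $\Sigma<1$, the optimal probability of cure over sequential strategies is $\exp(-x^{1-\Sigma+o(1)})$.
\item[(ii)] If $\sum_ip_i<1$, then $\Theta=\Theta^+=\Sigma$. Thus turnaround schedules are optimal among all strategies.
\item[(iii)] If $\sum_i(1-p_i)<1$, then $\Theta=\Theta^+=\sum_i\alpha_i$. This depth is attained by rapid alternation with time shares proportional to $1/(\lambda_i+r_i)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lowering all growth rates by a small $\delta$ gives a model of the same form, with $p_i$ replaced by $p_i+\delta/(\lambda_i+r_i)$. Upper bounds that are continuous in $p$ therefore pass to the limit $\delta\downarrow0$.

(i) Consider a turnaround schedule with last drug $k$, and any lineage. From the start of the last course onward, each term $i<k$ of $\ell_p$ is at least $p_i\alpha_i$, because $U_i=\alpha_i$. The term $k$ is at least $\alpha_k$ at some moment of the last course. Indeed, this holds at the start of the course if mutation $k$ is already present, at time $\tau_k$ if it is acquired during the course, and when $U_k=\alpha_k/p_k$ if it has not been acquired by then. So the depth is at least $\Sigma$ for large $T$.

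Conversely, take any sequential schedule on $[0,T]$, and number the drugs in order of use. Let the lineage acquire mutation $i$ at the start of course $i$ if $U_i(T)\ge\alpha_i$, and never otherwise. The net change in its loss due to course $i$ is
\[
\min\big\{p_iU_i(T),\ \alpha_i-(1-p_i)U_i(T)\big\}\le p_i\alpha_i ,
\]
with equality only if $U_i(T)=\alpha_i$. During course $j$, the loss exceeds the sum of these changes over $i<j$ by at most $\alpha_j$. Hence the depth is at most
\[
\max_j\Big(\alpha_j+\sum_{i<j}p_i\alpha_i\Big)\le\Sigma .
\]
Equality throughout requires a drug $j$ that maximizes $(1-p_j)\alpha_j$, is preceded by all other drugs, and satisfies $U_i(T)=\alpha_i$ for all $i\ne j$. This is a turnaround schedule. The probabilistic statements follow from Lemma~\ref{lem:fixed}, and from Lemma~\ref{lem:adaptive} with $\mathcal U$ the set of sequential schedules.

(ii) Part (i) gives $\Theta\ge\Sigma$, and Lemma~\ref{lem:replace} gives $\Theta^+\le\Sigma$.

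(iii) The lineage that acquires every mutation at time $0$ shows that $\Theta^+\le\sum_i\alpha_i$. Under the stated mixture all exposures equal one linear function $U(s)$. While a lineage lacks some mutation, its loss grows at rate at least $\sum_ip_i-(k-1)>0$ per unit of $U$. For large $T$, it therefore either reaches loss $\sum_i\alpha_i$ without full resistance, or has at least this loss when it becomes fully resistant.
\end{proof}

For two drugs, the cases (ii) and (iii) cover all parameters except a boundary, because $p_1+p_2>1$ is equivalent to $r_1r_2>\lambda_1\lambda_2$. We obtain \eqref{eq:intro} in the following form.

\begin{corollary}\label{cor:two}
Let $k=2$. If $r_1r_2>\lambda_1\lambda_2$, then $\Theta=\Theta^+=\alpha_1+\alpha_2$, and rapid alternation attains this depth. If $r_1r_2<\lambda_1\lambda_2$, then
\[
\Theta=\Theta^+=\max\{p_1\alpha_1+\alpha_2,\ \alpha_1+p_2\alpha_2\},
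\]
and one switch at the turnaround time attains this depth.
\end{corollary}

The first inequality says that some mixture shrinks both singly resistant types, and a condition of this kind appears in \cite{KK}. The main content of the corollary is that when it fails, no amount of interleaving or feedback improves on the two-strike therapy of \cite{GZB,PAVN}.

In that case the best order is to end with the drug that maximizes $(1-p_i)\alpha_i$. If the potencies $p_i$ are equal, one starts with the drug to which resistance arises more easily, in the spirit of Day's rule \cite{Day}. If the mutation exponents are equal, one starts with the more potent drug, as recommended in \cite{KK}.

\subsection{Arbitrary regimens: a linear program}

We return to the general model \eqref{eq:additive}, and let $D$ be the least cost of a cover. By linear programming duality,
\begin{equation}\label{eq:lp}
D=\min_{q\text{ a cover}}\sum_i\alpha_iq_i
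=\max_{y\in[0,\infty)^A}\Big\{\sum_ay_ar(a)-\sum_i\Big(\sum_ay_a\kappa_i(a)-\alpha_i\Big)^{+}\Big\}.
\end{equation}
The expression in braces is the least final loss of a lineage after each regimen $a$ has been given for scaled time $y_a$. So $D$ measures the deepest remission that can be produced when the extinction of small clones is ignored. For one drug it is the exponent $p\alpha$ of the turnaround in \cite{FL}. The next theorem bounds all that can be gained by also exploiting extinctions and feedback.

\begin{theorem}\label{thm:lp}
In the model \eqref{eq:additive},
\[
D\le\Theta\le\Theta^+\le D+20\,\bar\alpha\log_2(2k).
\]
Depth at least $D$ is obtained by giving each regimen $a$ once, for scaled time $y_a$, in any order, where $y$ is a maximizer in \eqref{eq:lp}.
\end{theorem}

\begin{proof}
At the end $T$ of this schedule, every lineage satisfies
\[
L(T)\ge\sum_ay_ar(a)-\sum_i(U_i(T)-\alpha_i)^+=D .
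\]
For the upper bound, let $q$ be an optimal cover and $g=\min_a\lambda_{[k]}(a)>0$. For $\delta<g$, the vector with entries $q_i+(1-q_i)\delta/g$ is a cover for the growth rates lowered by $\delta$. Apply \eqref{eq:ell} and Lemma~\ref{lem:round} to this cover, and let $\delta\downarrow0$.
\end{proof}

The constant $20$ makes this bound informative only for large $k$. For small $k$, one can split $[k]$ into groups $G$ with $\sum_{i\in G}q_i<1$, where $q$ is a cover with entries below one, and apply Lemma~\ref{lem:replace} to each group. The same proof then gives
\[
\Theta^+\le\sum_iq_i\alpha_i+\sum_G\max_{i\in G}\,(1-q_i)\alpha_i .
\]

For drugs given one at a time we have $D=\sum_ip_i\alpha_i$, and sequential schedules gain less than $\bar\alpha$ over $D$. One might expect a bounded gain in general. This is false.

\begin{proposition}\label{prop:sharp}
In the model of Section~\ref{sec:single}, suppose that $p_i=p$ and $\alpha_i=\alpha$ for all $i$. Then $D=kp\alpha$, and
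\[
\Theta\ge D+\frac{\min(p,1-p)}{138}\,\alpha\log_3\frac{2k+3}{5}.
\]
\end{proposition}

So for every fixed $p\in(0,1)$, the difference $\Theta-kp\alpha$ has exact order $\alpha\log k$ as $k\to\infty$. The schedule in the proof passes through the drugs in three different orders. These are adapted from the counterexample of Newman, Neiman and Nikolov to Beck's three permutations conjecture \cite{NNN}. The proof is in Section~\ref{sec:pfsharp}.

\section{An example: switching at relapse, switching at turnaround, or alternating}\label{sec:ex}

Take $k$ identical drugs given one at a time. Let resistance to each arise at rate $10^{-8}$, the value used in the lung cancer example of \cite{FL}. A schedule of depth $\theta\alpha$ then corresponds to a threshold size of $10^{8\theta}$ cells. The table lists $8\theta$ for two illustrative potencies.

\begin{center}
\begin{tabular}{lcccc}
\hline
 & \multicolumn{2}{c}{$p=0.3$} & \multicolumn{2}{c}{$p=0.7$}\\
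 & $k=2$ & $k=3$ & $k=2$ & $k=3$\\
\hline
Switch at relapse & 8 & 8 & 8 & 8\\
Rapid alternation in equal shares & 8 & 8 & 16 & 24\\
Switch at turnaround & 10.4 & 12.8 & 13.6 & 19.2\\
Best of all strategies & 10.4 & 12.8 & 16 & 24\\
\hline
\end{tabular}
\end{center}

Switching at relapse means giving each drug until the resistant clone regains the initial size, that is, until $U_i=\alpha/(1-p)$. The lineage that acquires each mutation at the start of its course then never has loss above $\alpha$. In terms of the threshold, the additional drugs are wasted. The same is true of equal alternation when $kp<1$, because singly resistant cells grow under the mixture. The remaining entries come from Theorem~\ref{thm:single}.

Thus for the weaker drugs each switch at turnaround raises the threshold by a factor of $10^{2.4}$, and this is the most that can be done. For the stronger drugs alternation is far better than any sequential strategy. These figures are leading-order exponents. They omit constant and logarithmic factors, and they are not clinical predictions.

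\section{Summary}\label{sec:sum}

We have shown that the largest curable tumor in a branching model of resistance is determined by a deterministic problem about bottlenecks along lineages, and that feedback does not change its exponent. We solved this problem exactly for two non-cross-resistant drugs, for sequential use of any number of drugs, and for any number of sufficiently weak or sufficiently strong drugs. For all additive models we solved it up to an error of optimal order.

Several questions remain open. We have not determined the probability of cure at $\Theta=1$, nor the best rate at which the probability of failure tends to zero when $\Theta>1$; feedback may matter for both. For three or more drugs of intermediate potency we have bounds on $\Theta$ but no exact formula. Competition between cells and phenotypic switching at rates of order one lie outside the model.

\section{Proof of main results}\label{sec:proofs}

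Throughout this section $N=\log x$, the constant $R\ge1$ is an upper bound for all $b_i(a)+d_i(a)$, and $\underline\alpha>0$ is a lower bound for the mutation exponents. A lineage with $J$ jumps in $[0,s]$ satisfies
\begin{equation}\label{eq:jumps}
L(s)\ge\underline\alpha J-Rs .
\end{equation}

\subsection{Proof of Lemma \ref{lem:fixed}}\label{sec:pf1}

Choose $\theta<\theta_1<\theta_2<\Theta(u,T)$, and put $J^*=(\theta_2+RT)/\underline\alpha$. We first reduce to a finite schedule. Divide $[0,T]$ into equal intervals of length $h$. In each interval $I$, give the regimens in turn, regimen $a$ for time $\int_Iu_a$. The integral in \eqref{eq:loss} is unchanged over each interval in which the lineage does not jump. So for lineages with at most $J^*$ jumps in $[0,T]$, the loss changes by at most $2Rh(J^*+1)$. All other lineages have $L(T)\ge\theta_2$ under any schedule, by \eqref{eq:jumps}. For small $h$ the new schedule therefore has depth at least $\theta_1$. Apply it, or apply $u$ if $u$ is finite.

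Start from one cell. The ancestry of a cell alive at time $t\le TN$ defines a lineage in scaled time, with a loss $L$ and a number of jumps $J$. Give the cell the weight
\[
w=x^{L}N^{-J}.
\]
Freeze a cell as soon as $L\ge\theta_1$: it keeps its weight from then on, and we ignore its death and its later descendants. Let $W(t)$ be the total weight of frozen and unfrozen cells, so that $W(0)=1$.

Consider an unfrozen cell of type $i$. Between events its weight has derivative $-\lambda_i(a)w$. Division and death contribute a drift $\lambda_i(a)w$, which cancels this. A mutation to type $j$ occurs at rate $\mu_{ij}(a)x^{-\alpha_{ij}}$ and creates weight $wx^{\alpha_{ij}}/N$. Hence the drift of $W$ is at most $\bar\mu W/N$, where $\bar\mu=\max_{i,a}\sum_j\mu_{ij}(a)$. It follows that $e^{-\bar\mu t/N}W(t)$ is a nonnegative local supermartingale, and $\EE W(TN)\le e^{\bar\mu T}$.

If a descendant is alive at time $TN$, then its lineage has reached loss $\theta_1$, so some cell has been frozen. By \eqref{eq:jumps}, a frozen cell has at most $J^*+1$ jumps. Its weight is therefore at least $x^{\theta_1}N^{-J^*-1}$. By Markov's inequality the survival probability is at most
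\[
e^{\bar\mu T}N^{J^*+1}x^{-\theta_1},
\]
which is less than $x^{-\theta}$ for large $x$. \qed

\medskip
For the remark on preexisting resistance, regard an initial cell of type $i$ as having followed a cheapest walk from $0$ to $i$ at time $0$. The expected total initial weight is then at most $x^{1+o(1)}$, and a frozen cell has at most $J^*+|V|$ jumps. The probability that any cell survives is thus at most $x^{1-\theta_1+o(1)}$. The proof of Lemma~\ref{lem:adaptive} below uses only that $Z_0(0)\ge x$.

\subsection{Proof of Lemma \ref{lem:step}}

Let $\sigma=\eta e^{-R-1}/(2R)$. For $t\in[n,n+1]$ define
\[
\Lambda_i(t)=\int_n^t\lambda_i(a(t'))\,dt',\qquad
\phi_i(t)=\sigma\exp\big(-\Lambda_i(t)+\eta(t-n)/2\big).
\]
Then $\sigma e^{-R}\le\phi_i\le\eta/(2R)\le1$. Let $I_i(t)$ be the total rate at which type $i$ cells are created by mutation. For $0\le\phi\le1$ we have $e^{\pm\phi}-1\le\pm\phi+\phi^2$ and $e^{-\phi}-1\le-\phi/2$. The drift of $e^{-\phi_iZ_i}$, divided by $e^{-\phi_iZ_i}$, is therefore
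\begin{align*}
&Z_i\big[-\phi_i'+b_i(e^{-\phi_i}-1)+d_i(e^{\phi_i}-1)\big]+I_i(e^{-\phi_i}-1)\\
&\qquad\le Z_i\phi_i\big[R\phi_i-\eta/2\big]-I_i\phi_i/2\ \le\ -I_i\phi_i/2 .
\end{align*}
Hence
\[
M_i(t)=\exp\Big(-\phi_i(t)Z_i(t)+\frac12\int_n^tI_i\phi_i\,dt'\Big)
\]
is a nonnegative local supermartingale, and so a supermartingale, with $M_i(n)=e^{-\sigma Z_i(n)}$.

If $Z_i(t)<Z_i(n)e^{\Lambda_i(t)-\eta}$ for some $t$, then $M_i(t)\ge\exp(-\sigma e^{-\eta/2}Z_i(n))$. The maximal inequality gives (i) for any $c\le\sigma(1-e^{-\eta/2})$.

For (ii), let $\underline\mu$ be the smallest of the constants $\mu_{ij}(a)$, and require also that $c\le\underline\mu\sigma e^{-2R-1}/4$. On the event in (i) we have $I_j\ge\underline\mu e^{-R-1}y$ throughout $[n,n+1]$, and so $\frac12\int_n^{n+1}I_j\phi_j\,dt'\ge2cy$. If in addition $Z_j(n+1)<cy$, then $M_j(n+1)\ge e^{cy}$. Since $M_j(n)\le1$, this has conditional probability at most $e^{-cy}$. The event in (i) fails with conditional probability at most $e^{-cy}$, because $Z_i(n)\ge y$. \qed

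\subsection{Proof of Lemma \ref{lem:adaptive}}

Fix $\theta_1\in(\theta_0,\theta)$ and put $m_n=x^{1-\theta_1}e^{\delta n/4}$. Take $c$ from Lemma~\ref{lem:step} with $\eta=\delta/4$. Let $\mathcal G$ be the event that, for all integers $n\ge0$, all $i\in V$ and all $(i,j)\in E$,
\begin{align}
Z_i(n)\ge m_n\ &\Longrightarrow\ Z_i(n+1)\ge Z_i(n)\exp\Big(\int_n^{n+1}\lambda_i(a(t))\,dt-\frac\delta4\Big),\label{eq:g1}\\
x^{-\alpha_{ij}}Z_i(n)\ge m_n\ &\Longrightarrow\ Z_j(n+1)\ge c\,x^{-\alpha_{ij}}Z_i(n).\label{eq:g2}
\end{align}
Since $m_n\ge m_0+\delta n/4$, Lemma~\ref{lem:step} gives, for large $x$,
\[
\Prob(\mathcal G^c)\le3|V|^2\sum_{n\ge0}e^{-cm_n}\le\exp(-x^{1-\theta}).
\]

The rest of the argument is deterministic. Fix an outcome in $\mathcal G$ with realized schedule $u\in\mathcal U$, and fix an integer $n^*$. By hypothesis there is a lineage $\gamma$ with
\[
L(s)+\delta s\le\theta_0\qquad\text{for all }s\le n^*/N .
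\]
Let $J_n$ be its number of jumps in $[0,n/N]$. By \eqref{eq:jumps}, $J_n\le(1+Rn/N)/\underline\alpha$ for $n\le n^*$.

We follow $\gamma$ in unit steps of real time, making at most one jump per step. Start from $j_0=0$. In the step from $n$ to $n+1$, if fewer than $J_{n+1}$ jumps have been made so far, make the next jump of $\gamma$ and call the new type $j_{n+1}$. Otherwise rest, and put $j_{n+1}=j_n$. At most $J_n$ jumps are made in the first $n$ steps. So in a resting step $J_{n+1}=J_n$, and $\gamma$ has type $j_n$ throughout $[n/N,(n+1)/N]$.

Set $y_0=N$ and
\[
y_{n+1}-y_n=
\begin{cases}
\int_n^{n+1}\lambda_{j_n}(a(t))\,dt-\delta/4,&\text{in a resting step},\\[2pt]
-N\alpha_{j_nj_{n+1}}+\log c,&\text{in a jump step}.
\end{cases}
\]
Compare this with \eqref{eq:loss}. The jumps made are among those of $\gamma$, and each jump step omits at most $R$ from the growth integral. Hence, for $n\le n^*$,
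\begin{align*}
y_n&\ge N-NL(n/N)-\delta n/4-(R+|\log c|)J_n\\
&\ge(1-\theta_0)N+\tfrac34\delta n-\frac{R+|\log c|}{\underline\alpha}\Big(1+\frac{Rn}{N}\Big)\ \ge\ \log m_n .
\end{align*}
The last inequality holds once $x$ exceeds a constant that does not depend on $n^*$, the strategy or the outcome.

We claim that $Z_{j_n}(n)\ge e^{y_n}$ for $n\le n^*$. This is true for $n=0$. In a resting step the induction follows from \eqref{eq:g1}. In a jump step,
\[
x^{-\alpha_{j_nj_{n+1}}}Z_{j_n}(n)\ge e^{y_{n+1}}/c\ge m_{n+1}\ge m_n ,
\]
so it follows from \eqref{eq:g2}. Thus $|Z(n^*)|\ge m_{n^*}$. As $n^*$ was arbitrary, the lemma is proved. \qed

\subsection{Proof of Lemma \ref{lem:replace}}

Put $q_0=1-\sum_{i\ge1}q_i$ and $\alpha_0=0$. Let $D_q=\sum_iq_i\alpha_i$ and $\Sigma_q=D_q+\max_i(1-q_i)\alpha_i$. We build $k+1$ candidate lineages forward in time, and write $\ell^{(i)}$ for the value of $\ell_q$ for candidate $i\in\{0,\dots,k\}$. Candidate $i\ge1$ always carries mutation $i$. Initially it carries only this mutation, and candidate $0$ carries none. Then $\ell^{(i)}(0)=\alpha_i\le\Sigma_q$.

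We maintain the inequality
\begin{equation}\label{eq:inv}
\sum_{i=0}^kq_i\ell^{(i)}(s)\le D_q ,
\end{equation}
which holds with equality at time $0$. Let $Q=\sum_{j\ge1}q_jU_j$. While no candidate is modified, $d\ell^{(0)}\le dQ$ and $d\ell^{(i)}\le dQ-dU_i$ for $i\ge1$. Since $\sum_{i=0}^kq_i=1$, the left side of \eqref{eq:inv} does not increase.

Suppose that $\ell^{(i)}$ reaches $\theta$. Since $\theta>D_q$, \eqref{eq:inv} forces $q_i<1$, and some other candidate $j$ satisfies
\[
\ell^{(j)}\le\frac{D_q-q_i\theta}{1-q_i}.
\]
Replace candidate $i$ by a copy of candidate $j$, including its past. If $i\ge1$ and the copy lacks mutation $i$, let it acquire that mutation now. The new value of $\ell^{(i)}$ is at most
\[
\frac{D_q-q_i\theta}{1-q_i}+\alpha_i
=\theta-\frac{\theta-D_q-(1-q_i)\alpha_i}{1-q_i}\le\theta-(\theta-\Sigma_q)=\Sigma_q .
\]
This is less than $\theta$, so \eqref{eq:inv} is preserved. If several candidates reach $\theta$ together, treat them one after another.

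Between two replacements of the same candidate, $Q$ increases by at least $\theta-\Sigma_q$. So there are finitely many replacements in $[0,T]$. By construction, every candidate at time $T$ has $\ell_q\le\theta$ throughout its past. \qed

\subsection{Proof of Lemma \ref{lem:round}}

We round a random lineage in stages, halving the number of random choices each time. This scheme is familiar from bin packing and from the discrepancy of permutations \cite{KaKa,Boh,EPR}. The additional difficulty here is that the exposures are unbounded. We handle it by first advancing the mutation times slightly, which creates a margin that grows exponentially with exposure.

Dividing all $\alpha_i$ and $U_i$ by $\bar\alpha$, we may assume that $\bar\alpha=1$. We specify $\tau_i$ by a level $v_i\in[0,\infty]$, setting $\tau_i=\inf\{s:U_i(s)\ge v_i\}$. If $v_i$ is random with distribution function $F$, the $i$th term of $\ell_q(s)$ has mean $q_iU_i(s)+h_i(F,U_i(s))$, where
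\[
h_i(F,U)=\alpha_iF(U)-\int_0^UF(v)\,dv .
\]
For $F\equiv q_i$ on $[0,\infty)$ this mean is $q_i\alpha_i$. We prove the following claim.

\medskip
\noindent\emph{Given $n\ge1$ indices $i$ and laws $F_i$, there are laws $H_i$, fewer than $n/2$ of which are not point masses, such that}
\begin{equation}\label{eq:claim}
\sum_ih_i(H_i,U_i(s))\le\sum_ih_i(F_i,U_i(s))+20\qquad\text{for all }s\in[0,T].
\end{equation}

Start from $F_i\equiv q_i$, and apply the claim repeatedly to the indices whose laws are not yet point masses. After at most $\log_2(2k)$ applications none remain, and the lemma follows.

\medskip
\noindent\emph{Step 1: creating a margin.} Put $\ve=8/n$ and
\[
G_i(v)=\min\{1,\ F_i(v)+\ve e^{v/2}\},\qquad v\ge0 .
\]
Let $v_i^*<\infty$ be the least $v$ with $G_i(v)=1$. Define $W_i(s)=\min\{U_i(s),v_i^*\}$ and $w(s)=\sum_iW_i(s)$.

The function $G_i-F_i$ is nonnegative. It equals $\ve e^{v/2}$ for $v<v_i^*$, and it is at most $1-F_i(v_i^*)\le\ve e^{v_i^*/2}$ for $v\ge v_i^*$. Since $\alpha_i\le1$,
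\[
h_i(G_i,U_i)-h_i(F_i,U_i)\le\ve e^{W_i/2}-2\ve(e^{W_i/2}-1)=\ve(2-e^{W_i/2}).
\]
Summing and using Jensen's inequality gives
\begin{equation}\label{eq:margin}
\sum_ih_i(G_i,U_i(s))\le\sum_ih_i(F_i,U_i(s))+16-8e^{w(s)/(2n)} .
\end{equation}

\medskip
\noindent\emph{Step 2: rounding.} For laws $H_i$ supported on $[0,v_i^*]$, define the nondecreasing functions
\[
X_H(s)=\sum_i\alpha_iH_i(W_i(s)),\qquad Y_H(s)=\sum_i\int_0^{W_i(s)}H_i(v)\,dv .
\]
Since $H_i=G_i=1$ on $[v_i^*,\infty)$,
\begin{equation}\label{eq:XY}
\sum_i\big[h_i(H_i,U_i(s))-h_i(G_i,U_i(s))\big]=X_H(s)-X_G(s)+Y_G(s)-Y_H(s).
\end{equation}
We impose two families of constraints on $H$.
\begin{enumerate}
\item[(a)] For each integer $1\le m<n/4$ such that $E_m=\{s\in[0,T]:X_G(s)<4m\}$ is nonempty, we require $\sup_{E_m}X_H=\sup_{E_m}X_G$.
\item[(b)] Let $M=\lceil n/4\rceil$. For $0\le j<M$, let $s_j$ be the first time in $[0,T]$, if there is one, at which $e^{-w(s)/(2n)}=1-j/M$. For each such $j\ge1$ we require $Y_H(s_j)=Y_G(s_j)$. For $s_0=0$ this equality is automatic.
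\end{enumerate}
There are $d<n/2$ constraints. Each prescribes a quantity of the form $\sum_i\int\psi_i(v)\,H_i(dv)$ with $\psi_i$ bounded and measurable. In (b) we have $\psi_i(v)=(W_i(s_j)-v)^+$. In (a), all terms of $X_H$ are nondecreasing in $s$, so $\psi_i$ is $\alpha_i$ times the indicator of $\bigcup_{s\in E_m}[0,W_i(s)]$.

Collect these functions into maps $\Psi_i:[0,v_i^*]\to\mathbb R^d$, with ranges $K_i$. The mean of a bounded random vector lies in the convex hull of its range, so the prescribed vector $\sum_i\int\Psi_i\,dG_i$ lies in $\sum_i\operatorname{conv}K_i$. The Shapley--Folkman lemma \cite{St} states that any point of such a sum in $\mathbb R^d$ can be written as $\sum_iz_i$ with $z_i\in\operatorname{conv}K_i$, and with $z_i\in K_i$ for all but at most $d$ indices. Hence (a) and (b) have a solution $H$ in which at most $d$ laws are not point masses.

\medskip
\noindent\emph{Step 3: the rounding error.} Fix $s$, and let $m$ be the least integer with $X_G(s)<4m$. If $m<n/4$, then $X_H(s)\le4m$ by (a). Otherwise $X_H(s)\le n\le4m$. In both cases
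\[
X_H(s)-X_G(s)\le4 .
\]
Next let $j$ be the largest index with $s_j\le s$. Then $e^{-w(s_j)/(2n)}-e^{-w(s)/(2n)}\le1/M$. Using (b), the monotonicity of $Y_H$ and the inequality $z\le e^z-1$, we get
\begin{align*}
Y_G(s)-Y_H(s)&\le Y_G(s)-Y_G(s_j)\le w(s)-w(s_j)\\
&\le2n\,e^{w(s)/(2n)}\big(e^{-w(s_j)/(2n)}-e^{-w(s)/(2n)}\big)\le8e^{w(s)/(2n)} .
\end{align*}
These two bounds, together with \eqref{eq:margin} and \eqref{eq:XY}, give \eqref{eq:claim}. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}\label{sec:pfsharp}

The covers are the vectors with $q_i\ge p$ for all $i$, so $D=kp\alpha$. By scaling we may take $\alpha=1$. Put $\rho=\min(p,1-p)$.

\medskip
\noindent\emph{Step 1: three orders.} We define three orders $\pi_1,\pi_2,\pi_3$ of any finite set $B$ recursively. The cyclic construction is that of \cite{NNN}; see also \cite{Fr}. We use blocks of unequal sizes in order to handle every $p$.

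If $n=|B|\le1$ there is nothing to choose. Otherwise put $m=\lfloor n/3\rfloor$, and split $B$ into blocks $B_1,B_2,B_3$ of sizes $m$, $m+1$ and $n-2m-1$. Each size is less than $n$ and at least $n/3-1$. The order $\pi_j$ lists $B_j,B_{j+1},B_{j+2}$, with indices taken modulo $3$, and lists each block in its own order $\pi_j$.

Given a set $S$, write $\eta(I)=p|I|-|I\cap S|$. Define
\[
\Phi(B)=\sum_{j=1}^3\max\{\eta(I):I\text{ an initial segment of }\pi_j\}-\tfrac32\eta(B),
\]
where the empty segment is allowed. We claim that for every $S$,
\begin{equation}\label{eq:three}
\Phi(B)\ge\frac\rho4\log_3\frac{2n+3}5 .
\end{equation}
Each maximum is at least $\max\{0,\eta(B)\}\ge\eta(B)/2$. So $\Phi\ge0$, which proves \eqref{eq:three} for $n\le1$.

For $n\ge2$, put $e_l=\eta(B_l)$. In the three orders, $B_l$ is preceded respectively by nothing, by $B_{l-1}$, and by $B_{l+1}\cup B_{l-1}$. Taking initial segments that end in $B_l$ gives
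\[
\Phi(B)\ge\Phi(B_l)+2e_{l-1}+e_{l+1}-\tfrac32(e_{l-1}+e_{l+1})=\Phi(B_l)+\tfrac12(e_{l-1}-e_{l+1}).
\]
The three differences $e_{l-1}-e_{l+1}$ sum to zero. One of them is $e_2-e_1\in p+\mathbb Z$, which has absolute value at least $\rho$. So the largest is at least $\rho/2$, and $\Phi(B)\ge\Phi(B_l)+\rho/4$ for some $l$. Since $2|B_l|+3\ge(2n+3)/3$, \eqref{eq:three} follows by induction.

\medskip
\noindent\emph{Step 2: the schedule.} We describe the schedule through its exposures, using the three orders of $[k]$.
\begin{itemize}
\item In stage $0$, a mixture raises all exposures together from $0$ to $1/4$.
\item In stage $j=1,2,3$, the drugs are given in the order $\pi_j$, and each exposure rises from $j/4$ to $(j+1)/4$.
\item In stage $4$, a mixture raises all exposures together from $1$ to $2$.
\end{itemize}
Take any lineage, and let $kp+\Delta$ be its maximal loss during the five stages. With $v_i=U_i(\tau_i)$,
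\begin{equation}\label{eq:Lsym}
L(s)=p\sum_iU_i(s)+\sum_{i:\,\tau_i\le s}\big(1-U_i(s)+v_i\big).
\end{equation}
Let $S$ and $S'$ be the sets of mutations acquired by the ends of stages $0$ and $3$, respectively. At the end of stage $3$, \eqref{eq:Lsym} gives
\[
\Delta\ge\sum_{i\in S'}v_i\ge|S'\setminus S|/4 .
\]
At the end of stage $4$ it gives $\Delta\ge kp-|S'|$, because mutations acquired in that stage have $v_i\ge1$. Therefore
\begin{equation}\label{eq:total}
\eta([k])=kp-|S|\le5\Delta .
\end{equation}

During stages $1$ to $3$ all exposures are at most $1$. So every term of the last sum in \eqref{eq:Lsym} is at least $1-U_i(s)\ge0$. Keeping only the terms with $i\in S$, we find
\[
\Delta\ge\sum_i\big(p-1_{\{i\in S\}}\big)\big(U_i(s)-1\big).
\]
Take $s$ to be the moment in stage $j$ at which an initial segment $I$ of $\pi_j$ has just been given. The inequality becomes
\[
\Delta\ge\tfrac14\eta(I)-(1-j/4)\,\eta([k]).
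\]
Maximize over $I$, sum over $j=1,2,3$, and use \eqref{eq:total}. This gives
\[
3\Delta\ge\tfrac14\Phi([k])-\tfrac98\eta([k])\ge\tfrac14\Phi([k])-\tfrac{45}8\Delta .
\]
Thus $\Delta\ge\frac2{69}\Phi([k])$ for every lineage, and \eqref{eq:three} completes the proof. \qed

\end{document}
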